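\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\hx}{\hat{x}}
\newcommand{\hy}{\hat{y}}
\newcommand{\hf}{\hat{f}}
\newcommand{\hmu}{\hat{\mu}}
\newcommand{\hL}{\hat{\Lambda}}
\newcommand{\htop}{h_{top}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\heading}[1]{\par\medskip\noindent\textbf{#1}\ }

\title[Measures of maximal entropy for surface endomorphisms]{A short proof of the finiteness of measures of maximal entropy for saddle surface endomorphisms}
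\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Ghezal: a $\cC^\infty$ local diffeomorphism of a closed surface has only finitely many ergodic measures of maximal entropy, provided that its entropy exceeds the logarithm of its degree. By an elementary count of pieces of curves, the top Lyapunov exponent cannot drop along a sequence of ergodic measures whose entropies tend to the topological entropy. It follows that a single Pesin block has positive mass for all ergodic measures of nearly maximal entropy.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Main result}
In all that follows, $M$ is a compact smooth Riemannian surface without boundary and $f:M\to M$ is a $\cC^\infty$ local diffeomorphism. We write $\deg(f)$ for the number of preimages of a point (the largest such number if $M$ is disconnected). All measures are Borel probability measures. By the variational principle, the topological entropy $\htop(f)$ is the supremum of the entropies $h(f,\mu)$ of the invariant measures. A measure achieving this supremum is a \emph{measure of maximal entropy}, or m.m.e.

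Buzzi, Crovisier and Sarig~\cite{BCS22a} proved that there are only finitely many ergodic m.m.e.'s when $f$ is a diffeomorphism with positive entropy. Ghezal~\cite{Ghe25} extended this to every degree. Our purpose is to give a short proof of his theorem.

\begin{mainthm}[Ghezal]\label{thm:A}
A $\cC^\infty$ local diffeomorphism $f$ of a closed surface with $\htop(f)>\log\deg(f)$ has only finitely many ergodic measures of maximal entropy.
\end{mainthm}

The inequality has to be strict, as the map $(x,y)\mapsto(x,2y)$ of the two-torus shows.

\subsection{Homoclinic classes}
Let $M_f$ be the compact space of full orbits $\hx=(x_n)_{n\in\bbZ}$, $x_{n+1}=f(x_n)$, and let $\hf$ be the left shift on $M_f$. Each $f$-invariant measure $\mu$ is the image under $\hx\mapsto x_0$ of a unique $\hf$-invariant measure $\hmu$.

An ergodic measure is \emph{of saddle type} if one of its two Lyapunov exponents is positive and the other is negative. Then $\hmu$-almost every $\hx$ has a stable manifold $W^s(\hx)$ and an unstable manifold $W^u(\hx)$. They consist of the points $y_0$ of the orbits $\hy$ such that the distance from $y_n$ to $x_n$ decays exponentially as $n\to+\infty$, respectively $n\to-\infty$. For two such measures, write $\mu_1\preceq\mu_2$ if there are sets $B_1,B_2\subset M_f$ with $\hmu_i(B_i)>0$ such that $W^u(\hx)$ meets $W^s(\hy)$ transversely at some point, for all $\hx\in B_1$ and $\hy\in B_2$. The measures are \emph{homoclinically related} if $\mu_1\preceq\mu_2$ and $\mu_2\preceq\mu_1$. This is an equivalence relation~\cite[Section~4]{LOP24}, and its classes are the \emph{homoclinic classes}.

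Lima, Obata and Poletti~\cite{LOP24} showed that no class contains two m.m.e.'s. As in~\cite{Ghe25}, this reduces Theorem~\ref{thm:A} to the next statement, which is Theorem~B of that paper.

\begin{mainthm}[Ghezal]\label{thm:B}
If $\htop(f)>\log\deg(f)$, there is $h_0<\htop(f)$ such that the ergodic measures with entropy larger than $h_0$ are of saddle type and lie in finitely many homoclinic classes.
\end{mainthm}

We obtain it from a uniform hyperbolicity estimate, the analogue for endomorphisms of the strong positive recurrence of~\cite{BCS25}. The Pesin blocks $\hL_{\chi,\epsilon,\ell}\subset M_f$ are introduced in Definition~\ref{def:block}.

\begin{mainthm}\label{thm:C}
Suppose that $\chi:=\frac12\big(\htop(f)-\log\deg(f)\big)$ is positive. For every $\epsilon\in(0,\chi/2]$ there are $\ell\geq1$ and $h_0<\htop(f)$ such that every ergodic measure $\mu$ with $h(f,\mu)>h_0$ satisfies $\hmu(\hL_{\chi,\epsilon,\ell})>1/2$.
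\end{mainthm}

The results of~\cite{Ghe25} on attractors and on the critical case $\htop(f)=\log\deg(f)$ are not considered here.

\subsection{An overview of the proof}
Consider ergodic measures $\mu_k$ which converge to $\nu$, and whose entropies tend to $\htop(f)$.

\heading{Part 1: Without expansion, no entropy is created.}
A small curve is iterated $N$ times and then cut into small curves again. About $e^{N\htop(f)}$ pieces suffice. The part of the curve whose tangent vectors have not grown needs only subexponentially many pieces. So if the entropy of $\mu_k$ is nearly maximal, some lift of $\mu_k$ to the projective tangent bundle gives little mass to the directions which do not grow.

\heading{Part 2: The top exponent does not drop.}
The limit $\nu$ is an m.m.e., so it has a stable direction almost everywhere. This direction does not grow, so the limit of the above lifts gives it little mass. Hence the top exponents of the $\mu_k$ are asymptotically at least that of $\nu$.

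\heading{Part 3: A common Pesin block.}
The sum of the two exponents is the integral of $\log|\det df|$, so Part~2 controls the negative exponent too. The maximal ergodic inequality then produces one Pesin block which is charged by all the $\hmu_k$ with $k$ large.

\medskip
The only entropy estimate is the one in Part~1, and it involves only forward iterates of a fixed curve. Therefore it does not matter that unstable manifolds may cross or that stable manifolds are disconnected.

\subsection{Previous work}
The proof in~\cite{Ghe25} builds two families of rectangles with a Markov-type property. It then makes two separate entropy estimates, along unstable and along stable manifolds, based on Ledrappier--Young theory, and obtains transversality from a Sard lemma for laminations. None of this is needed here. We share with that proof the criterion of~\cite{LOP24} and the classical results recalled in Section~\ref{sec:prelim}.

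Our plan, from the continuity of exponents to a Pesin block and then to finiteness, is the one that Buzzi, Crovisier and Sarig carried out for diffeomorphisms in~\cite{BCS22b,BCS25}. The projective lifts and the principle of Part~1 come from~\cite{BCS22b}, and Part~3 is modelled on~\cite{BCS25}. Bounding the expanding iterates simply by the topological entropy is the choice made in Buzzi's lectures~\cite{Buz26}. Lemma~\ref{lem:yomdin} is the one-dimensional case of Yomdin's argument~\cite{Yom87}; applying it to the derivative of a curve is an idea of Burguet~\cite{Bur12,Bur24}. Moving points along stable manifolds in order to bound entropy goes back to Newhouse~\cite{New88}. The same plan has recently been followed for diffeomorphisms in higher dimension~\cite{BLT26}, and for non-invertible maps whose measures of large entropy are expanding~\cite{DL26}.

Besides dispensing with invertibility, our contribution is to shorten the continuity argument, by two observations. First, the limit measure is known in advance to be hyperbolic. The neutral blocks of~\cite{BCS22b} and the associated decomposition of the limit can then be replaced by the visits to a single open set. Second, \emph{every} projective lift bounds the top exponent from below. We can therefore iterate an arbitrary coordinate segment instead of an unstable manifold, and we need neither conditional measures nor any information on its direction.

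\subsection{Outline of the paper}
Section~\ref{sec:prelim} states the results that we quote. Section~\ref{sec:curves} counts pieces of curves. Section~\ref{sec:exponents} applies this count to Lyapunov exponents, and Section~\ref{sec:main} proves the three theorems.

\heading{Conventions.}
From now on $h:=\htop(f)$, and we assume that $\chi:=\frac12(h-\log\deg(f))>0$. Our statements do not depend on the Riemannian metric. So we embed $M$ in some $\bbR^D$, use the induced metric, and measure distances by $|x-y|$. We extend $f$ to a compactly supported $\cC^\infty$ map of $\bbR^D$. The constant $L\geq2$ bounds the norm of the derivative of this extension, as well as $\norm{(d_xf)^{-1}}$ for $x\in M$. The notation $d_xf$ always refers to the tangent map on $T_xM$. Finally, $[t]_+:=\max(t,0)$.

\section{Entropy and Pesin theory for local diffeomorphisms}\label{sec:prelim}

\subsection{Lyapunov exponents and projective lifts}
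For $n\geq1$, consider the continuous functions
\[
\lambda_n^+(x)=\tfrac1n\log\norm{d_xf^n},\qquad
\lambda_n^-(x)=-\tfrac1n\log\norm{(d_xf^n)^{-1}}.
\]
They are bounded by $\log L$ in absolute value. For any invariant measure $\nu$, they converge $\nu$-almost everywhere to the Lyapunov exponents $\lambda^+(x)\geq\lambda^-(x)$, whose integrals we denote by $\lambda^\pm(\nu)$. Since $\lambda_n^++\lambda_n^-=\frac1n\log|\det df^n|$, for every $n$ we have
\begin{equation}\label{eq:det}
\int(\lambda_n^++\lambda_n^-)\,d\nu=\int\log|\det df|\,d\nu=\lambda^+(\nu)+\lambda^-(\nu).
\end{equation}

Let $\bbP M$ be the compact space of pairs $(x,E)$, where $E$ is a line in $T_xM$. Define on it the continuous maps
\[
F(x,E)=\big(f(x),d_xf(E)\big),\qquad \varphi(x,E)=\log\norm{d_xf|_E}.
\]
A \emph{projective lift} of $\nu$ is an $F$-invariant measure $m$ which projects to $\nu$.

Suppose that $\lambda^-<\lambda^+$ holds $\nu$-almost everywhere. By Oseledets' theorem, for almost every $x$ there is a line $E^s(x)$ such that $\frac1n\log\norm{d_xf^n|_E}$ tends to $\lambda^-(x)$ if $E=E^s(x)$, and to $\lambda^+(x)$ for every other line $E$. These quantities are the Birkhoff averages of $\varphi$. Writing $\Gamma^s\subset\bbP M$ for the graph of $E^s$, we conclude that every projective lift $m$ of $\nu$ satisfies
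\begin{equation}\label{eq:lift}
\lambda^+(\nu)-2\,m(\Gamma^s)\log L\;\leq\;\int\varphi\,dm\;\leq\;\lambda^+(\nu).
\end{equation}

\subsection{Entropy}
The Bowen ball $B(x,n,\rho)$ is the set of $y\in M$ with $|f^j(x)-f^j(y)|<\rho$ for $0\leq j\leq n$. Let $S(n,\rho,K)$ be the least number of these balls needed to cover a set $K\subset M$. By the definition of topological entropy, $\limsup_n\frac1n\log S(n,\rho,M)\leq h$ for every $\rho>0$.

\begin{thm}\label{thm:entropy}
The following statements hold.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item \textup{(Katok~\cite{Kat80})} If $\mu$ is ergodic and $K\subset M$ has positive outer measure, then
\[
h(f,\mu)\leq\lim_{\rho\to0}\liminf_{n\to\infty}\tfrac1n\log S(n,\rho,K).
\]
\item \textup{(Newhouse~\cite{New89})} The map $\mu\mapsto h(f,\mu)$ is upper semicontinuous on the set of invariant measures, for the weak-$\star$ topology.
\item \textup{(Ruelle~\cite{Rue78}, Liu~\cite{Liu03})} If $\mu$ is ergodic, then
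\[
h(f,\mu)\leq[\lambda^+(\mu)]_++[\lambda^-(\mu)]_+,\qquad
h(f,\mu)\leq\log\deg(f)+[-\lambda^+(\mu)]_++[-\lambda^-(\mu)]_+.
\]
\end{enumerate}
\end{thm}

In Liu's inequality we have bounded the folding entropy by $\log\deg(f)$. By item (3), an ergodic measure with $h(f,\mu)>\log\deg(f)$ is of saddle type, and
\begin{equation}\label{eq:saddle}
\min\big(\lambda^+(\mu),-\lambda^-(\mu)\big)\geq h(f,\mu)-\log\deg(f).
\end{equation}

\subsection{Pesin blocks and homoclinic classes}

\begin{defn}\label{def:block}
Let $0<\epsilon\leq\chi/2$ and $\ell\geq1$. The Pesin block $\hL_{\chi,\epsilon,\ell}$ is the set of $\hx\in M_f$ admitting $df$-invariant splittings into lines $T_{x_j}M=E^s_j\oplus E^u_j$, $j\in\bbZ$, such that
\begin{equation}\label{eq:block}
\max\Big(\norm{df^n|_{E^s_j}},\ \norm{df^n|_{E^u_{j-n}}}^{-1}\Big)\leq\ell\,e^{-\chi n+\epsilon|j|}
\qquad\text{for all } j\in\bbZ,\ n\geq0.
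\end{equation}
\end{defn}

The blocks increase with $\ell$. The usual definition also asks for a lower bound on the angle between $E^s_j$ and $E^u_j$, but this is automatic. Take unit vectors $e^s\in E^s_j$ and $e^u\in E^u_j$, and let $n$ be the least integer with $\ell e^{-\chi n/2+\epsilon|j|}\leq1/2$. By~\eqref{eq:block}, $|df^n(e^s)|\leq1/2$ and $|df^n(e^u)|\geq2$, so $|e^u-e^s|\geq L^{-n}$. The angle is thus at least $\kappa e^{-\epsilon'|j|}$, where $\kappa>0$ depends only on $L,\chi,\ell$, and where $\epsilon'=2\epsilon\log L/\chi$ tends to zero with $\epsilon$.

\begin{thm}[Pesin]\label{thm:pesin}
The following statements hold.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item If $\mu$ is ergodic and of saddle type, there is $c>0$ such that $\mu$-almost every $x$ lies on an embedded arc whose points $y$ all satisfy $|f^n(x)-f^n(y)|=O(e^{-cn})$ as $n\to+\infty$.
\item Let $\epsilon$ be small enough, depending only on $f$ and $\chi$, and let $\ell\geq1$. Then $\hL_{\chi,\epsilon,\ell}$ is compact, and each of its points $\hx$ has local manifolds $W^s_{loc}(\hx)\subset W^s(\hx)$ and $W^u_{loc}(\hx)\subset W^u(\hx)$. These are embedded $\cC^1$ arcs containing $x_0$ in their interior and tangent there to $E^s_0$ and $E^u_0$. They depend continuously on $\hx\in\hL_{\chi,\epsilon,\ell}$ in the $\cC^1$ topology.
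\end{enumerate}
\end{thm}

See~\cite{Pes76} and~\cite[Chapters~7--8]{BP07}, and~\cite{RS80,QXZ09} for non-invertible maps. The construction takes place in charts along one orbit, with the inverse branches selected by $\hx$ in the role of $f^{-1}$.

The last result that we quote applies to $f$ because $f$ has no singular set.

\begin{thm}[Lima--Obata--Poletti {\cite[Section~4]{LOP24}}]\label{thm:LOP}
Two homoclinically related ergodic m.m.e.'s of saddle type are equal.
\end{thm}

\section{Reparametrizations of curves}\label{sec:curves}

For a smooth map $\sigma:[0,1]\to\bbR^D$, let $\norm{\sigma}_r=\max_{1\leq s\leq r}\sup|\sigma^{(s)}|$. We call $\sigma$ an \emph{$(r,\eta)$-curve} if it takes its values in $M$ and $\norm{\sigma}_r\leq\eta$. An \emph{interval} is a set $I=[a,b]\subset[0,1]$, possibly a single point, and we put $\sigma_I(t)=\sigma(a+(b-a)t)$. Note that $\norm{\sigma_I}_r\leq|I|\,\norm{\sigma}_r$. We identify the parameters of $\sigma_I$ with the points of $I$, so that cutting $\sigma_I$ means cutting $I$.

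\begin{lemma}\label{lem:yomdin}
For every $r\geq2$ there is a constant $C_r$ with the following property. Let $R\geq1$, let $\phi:[0,1]\to\bbR^D$ be smooth with $|\phi^{(r)}|\leq R$, and let $i\in\{0,1\}$. Then the set $\{|\phi^{(i)}|\leq1\}$ is covered by at most $C_rR^{1/(r-1)}$ intervals $I$ such that $\norm{\phi_I}_r\leq1$.
\end{lemma}

\begin{proof}
Cut $[0,1]$ into $\lceil R^{1/(r-1)}\rceil$ equal intervals $J$, so that $R|J|^{r-1}\leq1$. On each $J$, the Taylor polynomial $P$ of $\phi^{(i)}$ of degree $r-1-i$ satisfies $|\phi^{(i)}-P|\leq R|J|^{r-i}\leq1$. As $|P|^2$ is a polynomial of degree at most $2r-2$, the set $J\cap\{|P|\leq2\}$ is a union of at most $2r$ intervals $I$. They cover $J\cap\{|\phi^{(i)}|\leq1\}$, and for each of them
\[
|(\phi_I)^{(i)}|\leq3,\qquad|(\phi_I)^{(r)}|\leq1.
\]
These two bounds imply $\norm{\phi_I}_r\leq c_r$ for a constant $c_r$. Indeed, the Taylor polynomial of $(\phi_I)^{(i)}$ at $0$ of degree $r-1-i$ is bounded by $4$ on $[0,1]$, so its coefficients are bounded in terms of $r$. It remains to cut each $I$ into $\lceil c_r\rceil$ equal parts.
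\end{proof}

\begin{lemma}\label{lem:block}
For every $\delta>0$ there are $r\geq2$, $\eta>0$ and arbitrarily large integers $N$ such that the following holds for every $(r,\eta)$-curve $\sigma$. Call an interval $I$ \emph{good} if $f^N\circ\sigma_I$ is an $(r,\eta)$-curve.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $[0,1]$ is covered by at most $e^{(h+\delta)N}$ good intervals.
\item $\big\{t:\ |(f^j\circ\sigma)'(t)|\leq N\eta\text{ for }0\leq j\leq N\big\}$ is covered by at most $e^{\delta N}$ good intervals.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $r$ with $L^{1/(r-1)}<e^{\delta/2}$, then $p\geq1$ with $C_r(2L^p)^{1/(r-1)}\leq e^{\delta p/2}$, and let $g=f^p$. If $\tau$ is an $(r,\eta)$-curve with $\eta\leq1$, the chain rule gives $|(g\circ\tau)^{(r)}|\leq L^p\eta+C\eta^2$, where $C$ depends only on $f,p,r$. We fix $\eta$ so small that this is at most $2L^p\eta$. Lemma~\ref{lem:yomdin}, applied to $\phi=(g\circ\tau-y)/\eta$, yields:
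\begin{itemize}
\item[$(\ast)$] For every $(r,\eta)$-curve $\tau$ and every $y\in M$, each of the sets $\{|g\circ\tau-y|\leq\eta\}$ and $\{|(g\circ\tau)'|\leq\eta\}$ is covered by at most $e^{\delta p/2}$ intervals $I$ such that $g\circ\tau_I$ is an $(r,\eta)$-curve.
\end{itemize}
Let $N$ be a multiple of $p$. Apply $(\ast)$ to $\sigma$, then to each of the resulting curves $g\circ\sigma_I$, and so on, $N/p$ times. We find that each of the sets
\[
T_x=\sigma^{-1}\big(B(x,N,\eta)\big)\quad(x\in M),\qquad
T'=\big\{t:\ |(f^j\circ\sigma)'(t)|\leq\eta\text{ for }0\leq j\leq N\big\}
\]
is covered by at most $e^{\delta N/2}$ good intervals. For $T_x$, we take $y=g^q(x)$ at the $q$-th step. For $T'$, we use that replacing $\sigma$ by $\sigma_I$ multiplies the first derivatives by $|I|\leq1$, so the inequalities defining $T'$ persist.

When $N$ is large, $S(N,\eta,M)\leq e^{(h+\delta/2)N}$, and (a) follows from the estimate for the sets $T_x$. For (b), cut $[0,1]$ into $N$ equal intervals $J$ and apply the estimate for $T'$ to each $\sigma_J$. This gives at most $Ne^{\delta N/2}$ good intervals, which is less than $e^{\delta N}$ when $N$ is large.
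\end{proof}

\section{Lyapunov exponents of measures with large entropy}\label{sec:exponents}

\subsection{Statement of the two propositions}
The directions which do not grow during $N$ iterates are described by the open set
\[
A_N=\big\{(x,E)\in\bbP M:\ \norm{d_xf^j|_E}<N\text{ for }0\leq j\leq N\big\}.
\]

\begin{prop}\label{prop:lift}
Let $0<\beta<1$. There are arbitrarily large integers $N$ such that every ergodic measure $\mu$ of saddle type with $h(f,\mu)>(1-\beta/2)h$ has a projective lift $m$ with $m(A_N)\leq\beta$.
\end{prop}

\begin{prop}\label{prop:continuity}
Let $\mu_k$ be ergodic measures which converge to $\nu$ in the weak-$\star$ topology and satisfy $h(f,\mu_k)\to h$. Then $\lambda^+\geq2\chi$ and $\lambda^-\leq-2\chi$ hold $\nu$-almost everywhere, and
\[
\liminf_{k\to\infty}\lambda^+(\mu_k)\geq\lambda^+(\nu).
\]
\end{prop}

\subsection{Proof of Proposition~\ref{prop:lift}}
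Take $r,\eta,N$ from Lemma~\ref{lem:block} with $\delta=\beta h/4$, and with $N$ so large that $\log2\leq\delta N$. Let $\mu$ be ergodic and of saddle type, and suppose that $m(A_N)>\beta$ for all its projective lifts $m$. We must show that
\[
h(f,\mu)\leq(1-\beta)h+2\delta=(1-\beta/2)h.
\]

\heading{Step 1: Moving typical points onto a fixed curve.}
In the charts of a finite atlas, consider the horizontal and vertical segments with rational endpoints. They form a countable family of smooth regular curves $\gamma:[0,1]\to M$. Every arc meets one of them, since it crosses the boundary of a small rational square around one of its points.

By Birkhoff's theorem, the orbit of $\mu$-almost every $x$ is equidistributed with respect to $\mu$. By Theorem~\ref{thm:pesin}(1), for almost every $x$ there are also a curve $\gamma$ of the family, a parameter $t_x$ and an integer $C$ such that
\begin{equation}\label{eq:asymptotic}
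|f^j(x)-f^j(\gamma(t_x))|\leq Ce^{-cj}\qquad\text{for all }j\geq0.
\end{equation}
Let $\xi_x=(\gamma(t_x),\bbR\gamma'(t_x))\in\bbP M$. By~\eqref{eq:asymptotic}, every accumulation point of the empirical measures of the $F$-orbit of $\xi_x$ is a projective lift of $\mu$. Since $A_N$ is open, the lower frequency of the visits of this orbit to $A_N$ is larger than $\beta$. Hence there is an integer $n_0$ such that
\begin{equation}\label{eq:visits}
\#\{0\leq j<nN:\ F^j(\xi_x)\in A_N\}\geq\beta nN\qquad\text{for all }n\geq n_0.
\end{equation}
There are only countably many triples $(\gamma,C,n_0)$. We fix one which serves for all $x$ in a set $K$ of positive outer measure.

\heading{Step 2: Counting intervals.}
Let $n\geq n_0$. By~\eqref{eq:visits} and the pigeonhole principle, for each $x\in K$ we can choose $i\in\{0,\dots,N-1\}$ such that the set
\[
Q=\{0\leq q<n:\ F^{i+qN}(\xi_x)\in A_N\}
\]
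has at least $\beta n$ elements. Call $(i,Q)$ the \emph{type} of $x$. There are at most $N2^n$ types.

Fix a type $(i,Q)$. We cover the parameters $t_x$ of the points of this type as follows. First cut $[0,1]$ into intervals $I$ such that $f^j\circ\gamma_I$ is an $(r,\eta)$-curve for all $0\leq j<N$. Their number $C_1$ does not depend on $n$. Then, successively for $q=0,\dots,n-1$, refine each current interval $I$ by applying Lemma~\ref{lem:block} to the $(r,\eta)$-curve $\sigma=f^{i+qN}\circ\gamma_I$. We use item (a) if $q\notin Q$, and item (b) if $q\in Q$.

No parameter $t_x\in I$ of the given type is lost when we use (b). Indeed, at this parameter the vector $\sigma'$ has norm at most $\eta$ and lies in the line $F^{i+qN}(\xi_x)\in A_N$, so its images under $df^j$, $0\leq j\leq N$, have norm at most $N\eta$.

The number of intervals obtained at the end is at most
\[
C_1\,e^{\delta nN}e^{hN(n-\#Q)}\leq C_1\,e^{((1-\beta)h+\delta)nN}.
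\]
For each of them, $f^j\circ\gamma_I$ is an $(r,\eta)$-curve when $0\leq j<N$ and when $j=i+qN$ with $0\leq q\leq n$. Therefore
\begin{equation}\label{eq:speed}
|(f^j\circ\gamma_I)'|\leq L^N\eta\qquad\text{for all }0\leq j\leq nN.
\end{equation}

\heading{Step 3: From intervals to Bowen balls.}
Fix $\rho>0$, and choose $j_0$ with $2Ce^{-cj_0}<\rho$. Cut each interval of Step~2, for each type, into $\lceil L^N\eta/\rho\rceil$ equal parts. If $x,y\in K$ and $t_x,t_y$ lie in the same part, then~\eqref{eq:asymptotic} and~\eqref{eq:speed} give $|f^j(x)-f^j(y)|<2\rho$ for $j_0\leq j\leq nN$. The same bound holds for $0\leq j\leq j_0$ if, in addition, $x$ and $y$ lie in the same element of a fixed cover of $M$ by $S(j_0,\rho,M)$ Bowen balls of length $j_0$ and radius $\rho$. Consequently
\[
S(nN,2\rho,K)\leq C_2\,2^n\,e^{((1-\beta)h+\delta)nN},
\]
where $C_2$ does not depend on $n$. Since $\rho$ is arbitrary and $\log2\leq\delta N$, Theorem~\ref{thm:entropy}(1) gives $h(f,\mu)\leq(1-\beta)h+2\delta$. \qed

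\subsection{Proof of Proposition~\ref{prop:continuity}}
By Theorem~\ref{thm:entropy}(2), $h(f,\nu)=h$. The entropy of $\nu$ is the average of the entropies of its ergodic components, so almost all of them have entropy $h$. The first assertion now follows from~\eqref{eq:saddle}.

In particular, for $\nu$-almost every $x$ the sequence $\norm{d_xf^j|_{E^s(x)}}$ is bounded, and so $(x,E^s(x))\in A_N$ for all large $N$. Given $\beta\in(0,1)$, we can thus choose $N$ as in Proposition~\ref{prop:lift} with
\[
\nu\{x:\ (x,E^s(x))\notin A_N\}\leq\beta.
\]
For large $k$, the measure $\mu_k$ is of saddle type and has a projective lift $m_k$ with $m_k(A_N)\leq\beta$. Pass to a subsequence along which $\lambda^+(\mu_k)$ tends to its lower limit and $m_k$ converges. The limit $m$ is a projective lift of $\nu$, and $m(A_N)\leq\beta$ because $A_N$ is open. Hence $m(\Gamma^s)\leq2\beta$. Applying~\eqref{eq:lift} to $m_k$ and to $m$, we get
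\[
\lim_{k\to\infty}\lambda^+(\mu_k)\geq\lim_{k\to\infty}\int\varphi\,dm_k=\int\varphi\,dm\geq\lambda^+(\nu)-4\beta\log L.
\]
Letting $\beta$ tend to $0$ finishes the proof. \qed

\section{Proof of the main theorems}\label{sec:main}

We deduce each theorem from the next one, and end with the proof of Theorem~\ref{thm:C}.

\begin{proof}[Proof of Theorem~\ref{thm:A} assuming Theorem~\ref{thm:B}]
The ergodic m.m.e.'s are of saddle type and lie in finitely many homoclinic classes. By Theorem~\ref{thm:LOP}, each class contains at most one of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B} assuming Theorem~\ref{thm:C}]
Fix $\epsilon$ as in Theorem~\ref{thm:pesin}(2), and let $\ell,h_0$ be given by Theorem~\ref{thm:C}. We may assume $h_0>\log\deg(f)$, so that the ergodic measures with entropy larger than $h_0$ are of saddle type.

At each point of $\hL_{\chi,\epsilon,\ell}$ the two local manifolds cross transversely, and transverse intersections persist under $\cC^1$-small perturbations. So this compact set is covered by finitely many relatively open sets $B$ such that $W^u_{loc}(\hx)$ meets $W^s_{loc}(\hy)$ transversely for all $\hx,\hy\in B$. If $\mu$ is ergodic with $h(f,\mu)>h_0$, then $\hmu(B)>0$ for one of these sets. Two measures which charge the same set $B$ are homoclinically related, by definition.
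\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Suppose that the conclusion fails for some $\epsilon$. Then there are ergodic measures $\mu_k$ with $h(f,\mu_k)\to h$ and $\hmu_k(\hL_{\chi,\epsilon,k})\leq1/2$. Restricting $k$ to a subsequence, we may assume that they are of saddle type and converge to a measure $\nu$. We will find $N$ such that $\hmu_k(\hL_{\chi,\epsilon,L^N})>1/2$ for all large $k$. This is a contradiction as soon as $k\geq L^N$.

\heading{Step 1: Hyperbolicity on average at a fixed time.}
Consider the continuous function
\[
G_N=[2\chi-\lambda_N^+]_++[2\chi+\lambda_N^-]_++2\lambda_N^+.
\]
By the first assertion of Proposition~\ref{prop:continuity} and bounded convergence, $\int G_N\,d\nu$ tends to $2\lambda^+(\nu)$ as $N\to\infty$. Fix $N$ with $\int G_N\,d\nu-2\lambda^+(\nu)<\epsilon/4$. By the second assertion, for all large $k$,
\begin{equation}\label{eq:G}
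\int G_N\,d\mu_k-2\lambda^+(\mu_k)<\epsilon/4.
\end{equation}

Fix such a $k$, and let $E^s(\hx)\oplus E^u(\hx)$ be the Oseledets splitting of $\hmu_k$. Define, $\hmu_k$-almost everywhere,
\[
u=\tfrac1N\log\norm{df^N|_{E^u}},\qquad
s=\tfrac1N\log\norm{df^N|_{E^s}},\qquad
w=[2\chi-u]_++[2\chi+s]_+.
\]
We view $\lambda_N^\pm$ as functions on $M_f$ through the coordinate $x_0$. Since $u\leq\lambda_N^+$ and $s\geq\lambda_N^-$,
\[
w\leq[2\chi-\lambda_N^+]_++[2\chi+\lambda_N^-]_++(\lambda_N^+-u)+(s-\lambda_N^-).
\]
The integrals of $u$ and $s$ are $\lambda^+(\mu_k)$ and $\lambda^-(\mu_k)$. By~\eqref{eq:det}, each of the last two terms therefore has integral $\int\lambda_N^+\,d\mu_k-\lambda^+(\mu_k)$. With~\eqref{eq:G}, this gives
\[
\int w\,d\hmu_k<\epsilon/4.
\]

\heading{Step 2: Hyperbolicity at all times.}
By the maximal ergodic inequality for $\hf$ and for $\hf^{-1}$, there is a set of $\hmu_k$-measure at least $1-\frac2\epsilon\int w\,d\hmu_k>1/2$ whose points $\hx$ satisfy
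\[
\sum_{i=0}^{n-1}w(\hf^i\hx)\leq\epsilon n
\quad\text{and}\quad
\sum_{i=-n}^{-1}w(\hf^i\hx)\leq\epsilon n
\qquad\text{for all }n\geq1.
\]
Let $\hx$ be such a point, $j\in\bbZ$ and $n\geq0$. Let $J$ be either $\{j,\dots,j+n-1\}$ or $\{j-n,\dots,j-1\}$. Then $J$ is contained in an interval of integers $\{-a,\dots,b-1\}$ with $a,b\geq0$ and $a+b\leq|j|+n$. As $w\geq0$, we obtain $\sum_{i\in J}w(\hf^i\hx)\leq\epsilon(|j|+n)$.

Let $(\psi,\bar\psi)$ be either $\big(\log\norm{df|_{E^s}},\,s\big)$ or $\big(-\log\norm{df|_{E^u}},\,-u\big)$. In both cases
\[
|\psi|\leq\log L,\qquad \bar\psi=\frac1N\sum_{i=0}^{N-1}\psi\circ\hf^i,\qquad \bar\psi\leq-2\chi+w.
\]
By telescoping, the sums of $\psi$ and of $\bar\psi$ along an orbit segment differ by at most $N\log L$. Since $\epsilon\leq\chi$, it follows that
\[
\sum_{i\in J}\psi(\hf^i\hx)\leq N\log L-2\chi n+\epsilon(|j|+n)\leq N\log L-\chi n+\epsilon|j|.
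\]
Taking the first choice of $J$ for $E^s$ and the second for $E^u$, we get exactly~\eqref{eq:block} with $\ell=L^N$. Thus $\hmu_k(\hL_{\chi,\epsilon,L^N})>1/2$, as required.
\end{proof}

\end{document}
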